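\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}

\title[The CCAP and Strong Solidity for $q$-Gaussian Algebras]
{A Short Proof of the CCAP and Strong Solidity for the $q$-Gaussian Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Avsec's theorem that the $q$-Gaussian algebras have the (weak*) completely contractive approximation property, for every $-1<q<1$ and in every dimension. One explicit map on the bounded operators of the $q$-Fock space turns normally ordered monomials into rank one operators, and this gives a closed formula for the projection onto Wick products of a given length. The same map shows that the $q$-Toeplitz algebra is nuclear, which leads to a short proof of strong solidity.
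\end{abstract}
\maketitle

\section{Introduction}
Approximating the identity by maps of finite rank is one of the main ways to control an operator algebra which is not amenable. The model is Haagerup's treatment of the free groups in \cite{haagerup79}. There a completely positive semigroup is truncated by word length, and the error is small because the norms of the length projections grow only polynomially. Ozawa and Popa showed in \cite{OP} that completely contractive approximations of this kind strongly restrict the normalizers of injective subalgebras.

Bo\.{z}ejko and Speicher constructed in \cite{BS} a Fock representation of the relations
\[
l(g)^\ast l(h)-q\,l(h)l(g)^\ast=\langle g,h\rangle 1,
\]
where $g$ and $h$ range over a real Hilbert space $H$. The operators $l(h)+l(h)^\ast$ generate the $q$-Gaussian C*-algebra $\cA_q(H)$ and the $q$-Gaussian von Neumann algebra $\Gamma_q(H)$. For $-1<q<1$ and $\dim(H)\geq 2$, the latter is a factor by work of Ricard \cite{ricard}, and it is non-injective by work of Nou \cite{nou}. Our purpose is to give a direct proof of the main result of Avsec's paper \cite{avsec}.

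\begin{thma}
Let $-1<q<1$ and let $H$ be any real Hilbert space. Then $\Gamma_q(H)$ has the w*CCAP and $\cA_q(H)$ has the CCAP.
\end{thma}

The difficulty is to bound the cb-norm of the projection $P_n$ onto the Wick products of length $n$. Avsec describes the range of $P_n$ by Nou's Khintchine inequality. He then dualizes to obtain maps from Haagerup tensor products of row and column spaces into $L^1(\Gamma_q(H))$, and estimates these by inverting the multiplication formula for Wick products. The simplest earlier proof we know of is Wasilewski's \cite{was}. It retains these three steps, but reduces the inversion algebraically to a cancellation among permutations, and it gives a bound linear in $n$.

We show that all three steps can be omitted. Let $R_k$ be the operator which attaches a tensor of length $k$ to the right of a Fock vector, let $\rho_k$ reverse tensors of length $k$, and put
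\[
\Phi(x)=\sum_{k\geq 0}(-1)^kq^{\binom k2}R_k(x\otimes\rho_k)R_k^\ast .
\]
This map is completely bounded by its form, and $\Phi(1)$ is the vacuum projection. Attaching on the left commutes with attaching on the right, so $\Phi$ sends a normally ordered monomial $l(\xi)l(\eta)^\ast$ to the rank one operator $\langle\eta,\cdot\,\rangle\xi$. One can therefore read off $P_n(x)$ from the $n$th antidiagonal of the block matrix $\Phi(x)$.

The new point is the use of $\Phi$; its ingredients are older. The coefficients $(-1)^kq^{\binom k2}$ come from \cite{avsec}. The cancellation which evaluates $\Phi(1)$ is, up to reflection, the one in \cite[Section 4]{was}, and it is also the antipode identity of the braided tensor algebra (see \cite{majid}). For $q=0$, $\Phi$ is the identity minus a shift by right creation operators, a device used for radial multipliers by Haagerup and M\"oller in \cite{HM}.

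A finite von Neumann algebra is \emph{strongly solid} if the normalizer of each diffuse injective subalgebra generates an injective algebra. The map $\Phi$ also gives a short route to the second result of \cite{avsec}.

\begin{thmb}
Let $-1<q<1$ and let $H$ be a separable real Hilbert space, of finite or infinite dimension. Then $\Gamma_q(H)$ is strongly solid.
\end{thmb}

Avsec treated $\dim(H)<\infty$, using a malleable deformation and Schatten class estimates for bimodules. Building on those estimates, Ding and Peterson \cite{DP} removed the restriction on the dimension, and Isono \cite{isono26} has recently covered all $q$-Araki--Woods factors. We use instead the nuclearity of the C*-algebra generated by the creation operators. For $\dim(H)<\infty$ this is known as a consequence of Kuzmin's isomorphism theorem \cite{kuzmin}, but it follows from $\Phi$ in a few lines.

Section 2 recalls the Fock space. Theorem A is proved in Section 3, using from the literature only the construction of the algebras, the Wick formula and second quantization. Sections 4 and 5 are needed only for Theorem B. No result of \cite{avsec}, \cite{was} or \cite{nou} is assumed.

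\section{Preliminaries}
Inner products are linear in the second variable, and $0^0=1$. We fix $-1<q<1$ and set
\[
C_q=\prod_{k\geq1}(1-|q|^k)^{-1},\qquad D_q=\sum_{k\geq0}|q|^{\binom k2}.
\]

\subsection{The CCAP}
A C*-algebra has the \emph{completely contractive approximation property} (CCAP) if its identity map is a point-norm limit of finite-rank complete contractions. A von Neumann algebra has the \emph{w*CCAP} if its identity map is a point-weak* limit of normal finite-rank complete contractions. Our cb-norm estimates rest on one elementary fact: for bounded Hilbert space operators $a$, $b$, $c$, the map $x\mapsto a(x\otimes b)c$ is normal and has cb-norm at most $\|a\|\|b\|\|c\|$.

\subsection{The $q$-Fock Space and $q$-Gaussian Algebras}
A \emph{word} of length $n$ is an elementary tensor with factors $h_1,\ldots,h_n\in H$. We write it as $h_1\cdots h_n$, keeping the symbol $\otimes$ for ordinary tensor products, and we denote the empty word by $\Omega$. By \cite{BS}, the formula
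\begin{equation}\label{inner}
\langle g_1\cdots g_n,h_1\cdots h_n\rangle=\sum_{\sigma\in S_n}q^{\iota(\sigma)}\prod_{a=1}^n\langle g_a,h_{\sigma(a)}\rangle,
\end{equation}
where $\iota(\sigma)$ counts inversions, defines an inner product on the $n$th algebraic tensor power of the complexification of $H$. Let $H_n$ be the completion, $\cF=\bigoplus_{n\geq0}H_n$, and $p_n$ the projection of $\cF$ onto $H_n$. The creation operator $l(h)\xi=h\xi$ is bounded, and
\begin{equation}\label{annih}
l(g)^\ast h_1\cdots h_n=\sum_{a=1}^nq^{a-1}\langle g,h_a\rangle\,h_1\cdots h_{a-1}h_{a+1}\cdots h_n .
\end{equation}
For a word $\xi=h_1\cdots h_n$ we put $l(\xi)=l(h_1)\cdots l(h_n)$. Let $\cA=\cA_q(H)$ be the unital C*-algebra generated by the operators $l(h)+l(h)^\ast$, $h\in H$, and let $\cM=\Gamma_q(H)=\cA''$.

\begin{notation}
Given a word $h_1\cdots h_n$ and $I\subset\{1,\ldots,n\}$, let $h_I$ be the subword in the positions $I$, and let
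\[
\iota(I)=|\{(a,b):a\in I,\ b\in I^c,\ a<b\}|.
\]
Put $\rho(h_1\cdots h_n)=h_n\cdots h_1$. Conjugation by the order-reversing permutation preserves the number of inversions, so $\rho$ defines a unitary $\rho_n$ on $H_n$.
\end{notation}

The following basic facts are due to Bo\.{z}ejko, K\"ummerer and Speicher \cite[Propositions 2.3 and 2.7, Theorem 2.11]{BKS}.

\begin{theorem}\label{bks}
The vector $\Omega$ is cyclic and separating for $\cM$, and $\tau=\langle\Omega,\cdot\,\Omega\rangle$ is a trace on $\cM$. Moreover:
\begin{enumerate}
\item For each word $\xi$ there is a unique $W(\xi)\in\cM$ with $W(\xi)\Omega=\xi$. These \emph{Wick products} span a norm dense $\ast$-subalgebra of $\cA$, and
\begin{equation}\label{wick}
W(h_1\cdots h_n)=\sum_{I\subset\{1,\ldots,n\}}q^{\iota(I)}\,l(h_{I^c})\,l(\rho(h_I))^\ast .
\end{equation}
\item For each contraction $u$ on $H$ there is a normal, trace-preserving, unital completely positive (ucp) map $\Gamma_q(u)$ on $\cM$ which sends $W(h_1\cdots h_n)$ to $W((uh_1)\cdots(uh_n))$.
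\end{enumerate}
\end{theorem}

\subsection{Concatenation}
The next estimate is Bo\.{z}ejko's \cite{boz}. We include its proof.

\begin{lemma}\label{concat}
The map $\xi\otimes\eta\mapsto\xi\eta$ extends to an operator $m:H_{n-k}\otimes H_k\to H_n$ with $\|m\|^2\leq C_q$, and
\begin{equation}\label{split}
m^\ast(h_1\cdots h_n)=\sum_{|I|=k}q^{\iota(I)}\,h_{I^c}\otimes h_I .
\end{equation}
\end{lemma}

\begin{proof}
Both assertions can be tested on finitely many words at a time, so we may assume $\dim(H)<\infty$. Group the permutations in \eqref{inner} according to the set $I=\sigma(\{n-k+1,\ldots,n\})$. The inversions of $\sigma$ consist of those within the first $n-k$ positions, those within the last $k$, and $\iota(I)$ others. This gives \eqref{split}.

Thus $mm^\ast$ is a linear combination of permutations of the letters, with coefficients $q^{\iota(I)}$. Permutations are isometric for the undeformed tensor norm, so the eigenvalue $\|m\|^2$ of $mm^\ast$ is at most $\sum_{|I|=k}|q|^{\iota(I)}$. The $k$ numbers $|\{b\in I^c:b>a\}|$, $a\in I$, determine $I$, and the nonzero ones form a partition of the integer $\iota(I)$. Hence this sum is at most the generating function of integer partitions at $|q|$, which is $C_q$.
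\end{proof}

Fix the length of one factor and take the orthogonal direct sum over the length of the other. We obtain concatenation operators
\[
L_k:H_k\otimes\cF\to\cF,\qquad R_k:\cF\otimes H_k\to\cF,\qquad \|L_k\|^2,\ \|R_k\|^2\leq C_q .
\]
The formula $l(\xi)=L_k(\xi\otimes\cdot\,)$ extends the definition of $l(\xi)$ to all $\xi\in H_k$. If $\theta_{\xi,\eta}$ denotes the rank one operator $\langle\eta,\cdot\,\rangle\xi$, it gives
\begin{equation}\label{rebuild}
L_i(\theta_{\xi,\eta}\otimes1)L_j^\ast=l(\xi)l(\eta)^\ast\qquad(\xi\in H_i,\ \eta\in H_j).
\end{equation}

\section{Proof of the CCAP}
We construct the length projections on the whole of $B(\cF)$.

\begin{prop}\label{proj}
For each $n\geq0$ there is a normal map $P_n:B(\cF)\to B(\cF)$ with
\[
\|P_n\|_{cb}\leq C_q^2D_q(n+1)
\]
which fixes the Wick products of length $n$ and annihilates those of every other length.
\end{prop}

Define $\Phi:B(\cF)\to B(\cF)$ by
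\[
\Phi(x)=\sum_{k\geq 0}(-1)^kq^{\binom k2}R_k(x\otimes\rho_k)R_k^\ast .
\]
The series converges absolutely in cb-norm, so $\Phi$ is normal and $\|\Phi\|_{cb}\leq C_qD_q$.

\begin{lemma}\label{key}
For $\xi\in H_i$ and $\eta\in H_j$ we have $\Phi(l(\xi)l(\eta)^\ast)=\theta_{\xi,\eta}$.
\end{lemma}

\begin{proof}
Concatenation is associative, so $R_k(l(\xi)\otimes1)=l(\xi)R_k$, and likewise for $\eta$. Therefore
\[
\Phi(l(\xi)l(\eta)^\ast)=l(\xi)\Phi(1)l(\eta)^\ast,
\]
and it suffices to show that $\Phi(1)=p_0$. Clearly $\Phi(1)\Omega=\Omega$. Let $n\geq1$. For $I\subset\{1,\ldots,n\}$, the number $\iota(I)+\binom{|I|}2$ counts all pairs $(a,b)$ with $a\in I$ and $a<b\leq n$. So by \eqref{split},
\[
\Phi(1)\,h_1\cdots h_n=\sum_{I\subset\{1,\ldots,n\}}(-1)^{|I|}\,q^{\sum_{a\in I}(n-a)}\;h_{I^c}\,\rho(h_I).
\]
If $n\notin I$, adding $n$ to $I$ moves $h_n$ from the end of $h_{I^c}$ to the beginning of $\rho(h_I)$. This changes neither the word $h_{I^c}\,\rho(h_I)$ nor the power of $q$, but it changes the sign. The terms thus cancel in pairs.
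\end{proof}

\begin{exam}
For $n=2$, the sets $\emptyset$, $\{2\}$, $\{1\}$, $\{1,2\}$ contribute, in this order,
\[
h_1h_2-h_1h_2-q\,h_2h_1+q\,h_2h_1=0.
\]
\end{exam}

\begin{proof}[Proof of Proposition \ref{proj}]
Regard $p_i\Phi(x)p_j$ as an operator from $H_j$ to $H_i$, and set
\[
P_n(x)=\sum_{i+j=n}L_i\big(p_i\Phi(x)p_j\otimes1\big)L_j^\ast .
\]
Each of the $n+1$ summands is normal, with cb-norm at most $C_q\|\Phi\|_{cb}$. By Lemma \ref{key} and \eqref{rebuild}, $P_n$ fixes $l(\xi)l(\eta)^\ast$ if the lengths of $\xi$ and $\eta$ add up to $n$, and annihilates it otherwise. Now apply \eqref{wick}.
\end{proof}

What remains is Haagerup's truncation argument.

\begin{proof}[Proof of Theorem A]
Let $\alpha=(t,e)$, where $0<t<1$ and $e$ is a finite-rank orthogonal projection on $H$, and put $T_\alpha=\Gamma_q(te)$. Let $t\uparrow1$ and $e\uparrow1$. Once $eH$ contains the letters of a word $\xi$ of length $n$, we have $T_\alpha W(\xi)=t^nW(\xi)$. The maps $T_\alpha$ are contractive for both $\|\cdot\|$ and $\|\cdot\|_2$. Hence $T_\alpha\to Id$ pointwise in norm on $\cA$, and pointwise in $\|\cdot\|_2$, thus also weak*, on $\cM$.

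As maps from $\cM$ to $B(\cF)$,
\begin{equation}\label{series}
T_\alpha=\sum_{n\geq0}t^nP_n\circ\Gamma_q(e).
\end{equation}
Indeed, the series converges in cb-norm by Proposition \ref{proj}, both sides are normal, and they agree on Wick products. The $n$th term sends all Wick products, and by normality all of $\cM$, into the finite-dimensional space
\[
\operatorname{span}\{W(h_1\cdots h_n):h_1,\ldots,h_n\in eH\}\subset\cA .
\]
Given $\varepsilon>0$, choose a partial sum $U$ of \eqref{series} with $\|U-T_\alpha\|_{cb}\leq\varepsilon$. Then $U_{\alpha,\varepsilon}=(1+\varepsilon)^{-1}U$ is a normal finite-rank complete contraction from $\cM$ into $\cA$, at distance at most $2\varepsilon$ from $T_\alpha$. The net $(U_{\alpha,\varepsilon})$ gives the w*CCAP of $\cM$, and its restriction to $\cA$ gives the CCAP of $\cA$.
\end{proof}

\begin{rem}\label{smooth}
By \eqref{series}, each $T_\alpha$ maps $\cM$ into $\cA$. This will be used in Section 5.
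\end{rem}

\section{Nuclearity}
Let $\cT\supset\cA$ be the $q$-Toeplitz algebra, that is, the unital C*-algebra generated by the operators $l(h)$, $h\in H$. The following takes the place of the weak containment result of \cite{avsec}.

\begin{prop}\label{nuclear}
The C*-algebra $\cT$ is nuclear.
\end{prop}

\begin{proof}
Let $\cT_n$ be the span of the products of at most $n$ operators of the form $l(h)$ or $l(h)^\ast$. Let $B$ be a unital C*-algebra and let $z$ belong to the algebraic tensor product $\cT_n\odot B$. The commutation relations allow us to move all annihilation operators to the right, so
\[
z=\sum_{a,b}l(\xi_a)l(\xi_b)^\ast\otimes y_{ab}
\]
for some $y_{ab}\in B$ and a finite orthonormal family $(\xi_a)$ in $H_0\cup\cdots\cup H_n$. Thus $z$ is the product of the row $(l(\xi_a)\otimes1)_a$, the matrix $[1\otimes y_{ab}]$, and the adjoint of that row. By \eqref{rebuild},
\[
\sum_al(\xi_a)l(\xi_a)^\ast\leq\sum_{k=0}^nL_kL_k^\ast\leq C_q(n+1).
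\]
By Lemma \ref{key}, $(\Phi\otimes Id)(z)=\sum_{a,b}\theta_{\xi_a,\xi_b}\otimes y_{ab}$, and the $\theta_{\xi_a,\xi_b}$ are matrix units. Consequently
\[
\|z\|_{\max}\leq C_q(n+1)\,\|[y_{ab}]\|\leq C_q^2D_q(n+1)\,\|z\|_{\min}.
\]
The usual power trick removes the factor. Since $(z^\ast z)^k\in\cT_{2kn}\odot B$,
\[
\|z\|_{\max}^{2k}\leq C_q^2D_q(2kn+1)\,\|z\|_{\min}^{2k}.
\]
Taking $2k$th roots and letting $k\to\infty$ gives $\|z\|_{\max}=\|z\|_{\min}$. As $\bigcup_n\cT_n$ is dense in $\cT$, the two norms agree on $\cT\odot B$.
\end{proof}

\section{Strong Solidity}
The method of this section is known. Shlyakhtenko used nuclearity of $\cT$ to prove solidity for small $|q|$ in \cite{shlyakh}. The passage from weak compactness and a condition of Akemann--Ostrand type to strong solidity was developed in \cite{CS}, \cite{PV}, \cite{isono15} and \cite{DP}. Here Remark \ref{smooth} makes the argument short enough to give in full.

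Assume that $H$ is separable. Fix a diffuse injective von Neumann subalgebra $Q\subset\cM$, and let $\cG=\{u\in\mathcal U(\cM):uQu^\ast=Q\}$. As in \cite{avsec}, we start from the weak compactness theorem of Ozawa and Popa \cite[Definition 3.1 and Theorem 3.5]{OP}. It applies to any injective subalgebra of a finite von Neumann algebra with the w*CCAP, and provides a net of unit vectors $\eta_\nu$ in the positive cone $L^2(Q\bar\otimes\bar Q)_+$ such that
\begin{enumerate}
\item $\|(v\otimes\bar v)\eta_\nu-\eta_\nu\|_2\to0$ for $v\in\mathcal U(Q)$;
\item $\|(u\otimes\bar u)\eta_\nu(u\otimes\bar u)^\ast-\eta_\nu\|_2\to0$ for $u\in\cG$;
\item $\langle\eta_\nu,(x\otimes1)\eta_\nu\rangle=\tau(x)$ for $x\in Q$ and all $\nu$.
\end{enumerate}
We also use that there are constants $c_n$ with
\begin{equation}\label{rd}
\|W(\xi)\|\leq c_n\|\xi\|
\end{equation}
for all linear combinations $\xi$ of words of length $n$. This is automatic when $\dim(H)<\infty$, and in general it is Bo\.{z}ejko's inequality \cite{boz}.

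\begin{prop}\label{state}
There is a state $\varphi$ on $B(\cF)$ such that $\varphi|_\cM=\tau$ and $\varphi(u^\ast yu)=\varphi(y)$ for all $y\in\cT$ and $u\in\cG$.
\end{prop}

Identify $\cF$ with $L^2(\cM)$, let $J$ be the conjugation $x\Omega\mapsto x^\ast\Omega$, and let $\cK$ be the norm closed span of the spaces $p_iB(\cF)p_j$, $i,j\geq0$.

\begin{lemma}\label{commute}
If $y\in\cT$ and $b\in J\cT J$, then $[b,y]\in\cK$ and $\cK b\subset\cK$.
\end{lemma}

\begin{proof}
By \eqref{wick}, $J$ reverses words, so $r(h)=Jl(h)J$ is the map $\xi\mapsto\xi h$. Using \eqref{annih}, we find
\[
[l(g),r(h)]=0,\qquad[l(g)^\ast,r(h)]=\langle g,h\rangle\sum_{n\geq0}q^np_n\in\cK .
\]
The operators $l(g)$, $r(h)$ and their adjoints shift length by one, so multiplication by them on either side preserves $\cK$. The lemma follows by taking adjoints, products and norm limits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{state}]
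View $\eta_\nu$ in $\cF\otimes\bar\cF$, and let $\varphi$ be a weak* cluster point of the states $x\mapsto\langle\eta_\nu,(x\otimes1)\eta_\nu\rangle$ on $B(\cF)$. By (1) and (2), $\varphi$ is invariant under conjugation by $v\in\mathcal U(Q)$ and by $uJuJ$ for $u\in\cG$. Applying (3) to the conditional expectation $E_Q(x)$ gives $\varphi(x)=\tau(x)$ for $x\in\cM$. Since $\eta_\nu=\eta_\nu^\ast$, we also have $\varphi(Jx^\ast J)=\tau(x)$.

We claim that $\varphi$ vanishes on $\cK$. For $x\in\cM$ and $\xi$ as in \eqref{rd}, we have $\|x\xi\|=\|xW(\xi)\|_2\leq c_n\|x\|_2\|\xi\|$, so $\|xp_n\|\leq c_n\|x\|_2$ (cf.\ \cite[Section 2]{DY}). As $Q$ is diffuse, for each $k$ it contains projections $f_1,\ldots,f_k$ of trace $1/k$ with sum $1$. Since $\varphi$ is $Q$-central,
\[
\varphi(p_n)=\varphi\Big(\sum_if_ip_nf_i\Big)\leq\max_i\|f_ip_n\|^2\leq c_n^2/k .
\]
Hence $\varphi(p_n)=0$, and the claim follows from the Cauchy--Schwarz inequality.

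Let $u\in\cG$ and $y\in\cT$, and put $b=JuJ$. Invariance under $ub$ gives $\varphi(u^\ast yu)=\varphi(byb^\ast)$. The contractions $a_\alpha=T_\alpha(u)$ lie in $\cA$ and converge to $u$ in $\|\cdot\|_2$. With $b_\alpha=Ja_\alpha J$, Lemma \ref{commute} and the claim yield
\[
\varphi(b_\alpha yb_\alpha^\ast)=\varphi(yb_\alpha b_\alpha^\ast).
\]
By Cauchy--Schwarz, the left side is within $2\|y\|\|a_\alpha-u\|_2$ of $\varphi(byb^\ast)$, and the right side is within $\|y\|\|a_\alpha a_\alpha^\ast-1\|_2$ of $\varphi(y)$. Both errors tend to zero.
\end{proof}

Nuclearity now carries this invariance from $\cT$ to all of $B(\cF)$.

\begin{proof}[Proof of Theorem B]
By Proposition \ref{nuclear} and the theorem of Choi--Effros and Kirchberg \cite[Theorem 3.8.7]{BO}, the identity of $\cT$ is a point-norm limit of compositions $\gamma\circ\beta$ of ucp maps $\beta:\cT\to\mathbb M_k$ and $\gamma:\mathbb M_k\to\cT$. By Remark \ref{smooth}, $\beta\circ T_\alpha$ is defined on $\cM$. Extend it to a ucp map $B(\cF)\to\mathbb M_k$ by Arveson's theorem, and compose with $\gamma$. The resulting maps approximate $T_\alpha$ in norm on any given finite subset of $\cM$. Since $\varphi|_\cM=\tau$ and $T_\alpha\to Id$, we obtain a net of ucp maps $\Theta_\lambda:B(\cF)\to\cT$ with
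\begin{equation}\label{theta}
\varphi(a\,\Theta_\lambda(x))\to\tau(ax)\qquad(a,x\in\cM).
\end{equation}
Let $\psi$ be a weak* cluster point of the states $\varphi\circ\Theta_\lambda$. Then $\psi|_\cM=\tau$.

Fix $u\in\cG$ and $x\in B(\cF)$. Take a Stinespring dilation $\Theta_\lambda=V^\ast\pi(\cdot)V$ and put $d_\lambda=\pi(u)V-Vu$. By \eqref{theta},
\[
\varphi(d_\lambda^\ast d_\lambda)=2-2\operatorname{Re}\varphi(u^\ast\Theta_\lambda(u))\to0 .
\]
Moreover,
\[
\Theta_\lambda(u^\ast xu)-u^\ast\Theta_\lambda(x)u=d_\lambda^\ast\pi(xu)V+u^\ast V^\ast\pi(x)d_\lambda .
\]
Apply $\varphi$ to this identity. As $\Theta_\lambda(x)\in\cT$, Proposition \ref{state} and Cauchy--Schwarz give
\[
|\varphi(\Theta_\lambda(u^\ast xu))-\varphi(\Theta_\lambda(x))|\leq2\|x\|\,\varphi(d_\lambda^\ast d_\lambda)^{1/2}\to0 .
\]
Thus $\psi(u^\ast xu)=\psi(x)$, and so $\psi(ax)=\psi(xa)$ for all $x\in B(\cF)$ and all $a$ in the $\ast$-algebra $\operatorname{span}\cG$. For $a\in\cM$, both sides are bounded in modulus by $\|a\|_2\|x\|$, so the equality extends to $a\in\cG''$. Hence $\psi$ is a $\cG''$-central state on $B(L^2(\cM))$ extending $\tau$. By Connes' hypertrace criterion (\cite{connes}; see \cite[Theorem 2.1]{OP}), the existence of such a state implies that $\cG''$ is injective.
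\end{proof}

\end{document}
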